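\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\bh}{\hat\beta}
\newcommand{\bt}{\tilde\beta}
\newcommand{\nm}[1]{\|#1\|_\infty}
\newcommand{\op}{o_{\PP}}
\newcommand{\Op}{O_{\PP}}
\newcommand{\dto}{\overset{d}{\to}}
\newcommand{\pto}{\overset{p}{\to}}
\newcommand{\eop}{\hfill$\square$}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ass}{Assumption}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Wild bootstrap tests for equivalence of pre-trends in the optimal range $\log T=o(n)$}
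\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Dette and Schumann (2024) use a constrained bootstrap to test whether the largest placebo effect in a Difference-in-Differences design is negligible. Their theory covers spherical errors and a fixed number $T$ of placebo effects, and they conjecture that the wild cluster bootstrap works in general. We show that, with its critical value capped at the equivalence threshold, the wild cluster bootstrap test is valid under arbitrary serial dependence and heteroskedasticity whenever the placebo estimates are uniformly consistent and satisfy a Lindeberg condition. For sub-exponential errors this allows $\log T=o(n)$. No test can go beyond this range, and no multipliers other than Rademacher weights cover it. The level holds uniformly provided that no placebo effect lies in a shrinking window just below the threshold, and we find the sharp constant in the width of this window. Without the cap, both the conjecture and the original level statement are false.
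\end{abstract}

\section{Introduction}

A Difference-in-Differences (DiD) analysis is more credible if the data show that the treatment and the control group followed nearly the same trend before the treatment. \citet{DS}, henceforth DS, turn this into an equivalence problem. With $\beta\in\R^T$ the vector of placebo effects, they test $\nm{\beta}\ge\delta$ against $\nm{\beta}<\delta$. Because the intersection-union test of \citet{BH} can have little power, they propose a bootstrap test that resamples from a constrained estimate. Their Theorem~4.1 asserts that this test has asymptotic level $\alpha$, that it is exact on the boundary if the largest placebo effect is unique, and that it is consistent. The theorem treats $T$ and $\beta$ as fixed and requires homoskedastic, serially uncorrelated errors. In their Remarks~4.1 and~4.2, DS conjecture that the wild cluster bootstrap removes the restriction on the errors, that the results can be made uniform, and that they extend to other estimators.

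We answer these questions and let the number of periods grow. One change to the test is unavoidable: it must not declare equivalence when the estimate $\nm{\bh}$ is itself at least $\delta$. Otherwise its rejection probability under the null can be close to one, even with spherical errors. We therefore cap the critical value at $\delta$.

Our main result, Theorem~\ref{thm:main}, establishes all three assertions for the capped wild cluster bootstrap test. The $n$ individuals are independent but need not be identically distributed, and the dependence over time is arbitrary. The number of periods is limited only by the requirement that $\bh$ be consistent in the maximum norm, which for sub-exponential errors allows $\log T=o(n)$. The level statement is uniform over all null vectors with no coefficient in a shrinking window just below $\delta$. In the setting of DS, every $\beta$ has this property for large $n$.

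Theorem~\ref{thm:opt} shows that this result is sharp in three respects. First, if $\log T$ is of order $n$, no test is both valid and consistent. Second, for a window of $c\sqrt{\log T}$ standard errors the asymptotic size is $\alpha$ if $c>2$ and $1/2$ if $c<2$, and no test can dispense with the window while keeping the power of the bootstrap test. Third, for every standardized multiplier distribution other than Rademacher's, including the Gaussian one and that of \citet{Mammen}, the level fails already when $\log T$ is of order $\sqrt n\log n$.

The constrained bootstrap goes back to \citet{DMVB}, whose level result for the maximal deviation assumes that the $\alpha$-quantile of the limit distribution is negative. This assumption is missing in DS, and the cap makes it unnecessary. \citet{DK} treat functional data by estimating the extremal set. The closest recent paper is \citet{HS}, who extend the tests of DS to curve-valued outcomes with a multiplier bootstrap recentered on the boundary of the null. They allow general dependence within identically distributed units, but keep the number of periods fixed and rely on a functional central limit theorem. In growing dimension, \citet{BDH} study the reversed hypotheses, and comment on the equivalence problem, by means of Gaussian approximation. Gaussian approximation of maxima breaks down in general once $\log T$ is of order $n^{1/3}$ (\citealp{FK}; see \citealp{CCKK} for sharp bounds without covariance restrictions), so it cannot give our result. The intersection-union test and its refinements \citep{LB} are valid on the entire null hypothesis, and are thus subject to the power bound in Theorem~\ref{thm:opt}(3).

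Our proof does not approximate the distribution of the maximum. With Rademacher weights the bootstrap estimate is essentially an estimate from a random half of the sample, and we prove a dimension-free inequality for half-sample $p$-values (Theorem~\ref{thm:half}). For symmetric errors such inequalities follow from sign changes, as in \citet{Hartigan} and \citet{ABR}. The use of approximate symmetry of a fixed number of block sums is taken from \citet{CRS} and \citet{CSS}. In our problem the block sums can be far from symmetric as $T$-dimensional vectors. The new step is to replace sign changes by swaps with antithetic copies, which preserve the law of the data exactly.

Section~\ref{sec:model} describes the model and the test. Section~\ref{sec:theory} contains the assumptions and the main results. Section~\ref{sec:fixed} treats general estimators for fixed $T$ and shows that the cap is needed. Section~\ref{sec:concl} concludes, and all proofs are in the Appendix.

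\section{Equivalence testing in the canonical DiD model}\label{sec:model}

The pre-treatment data follow the two-way fixed effects model
\begin{equation}\label{model}
Y_{i,t}=\mu_i+\lambda_t+\beta_tG_i+u_{i,t},\qquad i=1,\dots,n,\quad t=1,\dots,T+1,
\end{equation}
where $G_i\in\{0,1\}$ indicates the treatment group and $\beta_{T+1}=0$. For $\beta=(\beta_1,\dots,\beta_T)'$ and $\delta>0$ we test
\begin{equation}\label{hyp}
\mathrm H_0:\nm{\beta}\ge\delta\qquad\text{vs.}\qquad \mathrm H_1:\nm{\beta}<\delta .
\end{equation}
We condition on $G_1,\dots,G_n$. Let $n_1$ and $n_0$ be the group sizes and $m=n_0n_1/n$ the effective sample size. Put $w_i=1/n_1$ if $G_i=1$ and $w_i=-1/n_0$ otherwise, and
\[
v_i=(u_{i,l}-u_{i,T+1})_{l=1,\dots,T},\qquad \xi_i=w_iv_i,\qquad S(I)=\sum_{i\in I}\xi_i,\qquad S=\sum_{i=1}^n\xi_i .
\]
The least squares estimator is $\bh=\beta+S$. We write $s_l^2=\Var(\bh_l)$ and $\bar s=\max_ls_l$. Further, $e_l$ is the $l$th unit vector, $\one=(1,\dots,1)'$, and $z_\alpha=\Phi^{-1}(\alpha)$.

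The wild cluster bootstrap of DS, Remark~4.1(c), works as follows. If $\nm{\bh}\ge\delta$, set $\bt=\bh$. Otherwise let $\bt$ be a least squares estimator under the constraint $\nm{\bt}=\delta$. Let $\ddot Y_i\in\R^{T+1}$ and $\ddot W_i\in\R^{T\times(T+1)}$ be the double-demeaned outcomes and regressors of individual $i$. Draw independent Rademacher variables $R_1,\dots,R_n$, and let $\bh^*$ be the least squares estimator computed from the outcomes
\[
\ddot W_i'\bt+R_i(\ddot Y_i-\ddot W_i'\bt),\qquad i=1,\dots,n.
\]
Let $\PP^*$ denote probability given the data, and let $\mathcal Q_\alpha^*=\inf\{x:\PP^*(\nm{\bh^*}\le x)\ge\alpha\}$. DS reject $\mathrm H_0$ if
\begin{equation}\label{uncapped}
\nm{\bh}<\mathcal Q^*_\alpha .
\end{equation}
We study the capped test, which rejects if
\begin{equation}\label{capped}
\nm{\bh}<\min\{\mathcal Q^*_\alpha,\delta\},
\end{equation}
and we denote its rejection probability by $\Pi_n$.

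\section{Theory}\label{sec:theory}

In this section $T$, $\beta$, $\delta$, the group sizes and the error distributions may all change with $n$. Since the results hold along every sequence of models that satisfies the assumptions, they are uniform statements.

\subsection{Assumptions}

\begin{ass}\label{a1}
The vectors $u_i=(u_{i,1},\dots,u_{i,T+1})'$ are independent and centered, $0<s_l<\infty$ for all $l$, $m\to\infty$, and for every $\varepsilon>0$
\begin{equation}\label{lind}
\max_{l}\ \frac1{s_l^2}\sum_{i=1}^n\E\big[\xi_{i,l}^2\,\ind\{|\xi_{i,l}|>\varepsilon s_l\}\big]\to0 .
\end{equation}
\end{ass}

\begin{ass}\label{a2}
$\max_l|\bh_l-\beta_l|/(\sqrt m\,s_l)\pto0$.
\end{ass}

Condition \eqref{lind} involves one coefficient at a time. As $\sqrt m\,s_l$ is the scale of a single observation, Assumption~\ref{a2} asks only for consistency of $\bh$, without a rate. The covariance matrix of $\bh$ may be singular, and the ratios $s_l/s_k$ may be unbounded, as they are for errors with a unit root.

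We also need a measure of how finely the data locate $\beta$. Let $A=\{i:R_i=1\}$, a uniformly distributed subset of the individuals. We call a deterministic sequence $\gamma_n>0$ a \emph{resolution} if, for some constant $\theta<1$,
\begin{equation}\label{res}
\PP\big(2\nm{S(A)}\le\theta\gamma_n\big)\to1 .
\end{equation}

\begin{lem}\label{lem:suff}
\begin{itemize}
\item[(1)] Under Assumption~\ref{a1}, every sequence with $\PP(\nm{\bh-\beta}\le\gamma_n/3)\to1$ is a resolution.
\item[(2)] Let the $u_i$ be independent and centered, let $0<s_l<\infty$ for all $l$ and $\log(2T)=o(m)$, and suppose that for a constant $C$
\begin{equation}\label{subexp}
\max_{i,l}\ \E\exp\big\{|v_{i,l}|/(C\sqrt m\,s_l)\big\}\le2 .
\end{equation}
Then Assumptions~\ref{a1} and~\ref{a2} hold. If also $T\to\infty$, then $c\,\bar s\sqrt{\log T}$ is a resolution for every $c>2$.
\end{itemize}
\end{lem}

\subsection{Level and power of the test \eqref{capped}}

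\begin{thm}\label{thm:main}
Let Assumptions~\ref{a1} and~\ref{a2} hold, let $\alpha\in(0,1/2)$, let $\gamma_n\le\delta$ be a resolution, and put $\mathcal N=\{l:|\beta_l|>\delta-\gamma_n\}$.
\begin{itemize}
\item[(1)] If $\mathrm H_0$ holds and no $|\beta_l|$ lies in the open interval $(\delta-\gamma_n,\delta)$, then
\[
\limsup_{n\to\infty}\Pi_n\le\alpha .
\]
\item[(2)] If $\mathcal N$ consists of a single index $l=l_n$, then
\[
\Pi_n=\Phi\Big(z_\alpha+\frac{\delta-|\beta_l|}{s_l}\Big)+o(1).
\]
\item[(3)] If $\nm{\beta}\le\delta-\gamma_n$, then $\Pi_n\to1$.
\item[(4)] Without any condition on $\beta$, $\ \Pi_n\le\min_l\Phi\big((\delta-|\beta_l|)/s_l\big)+o(1)$.
\end{itemize}
\end{thm}

\begin{rem}\label{rem:main}
{\rm
\begin{itemize}
\item[(a)] Let $T$, $\beta$ and $\delta$ be fixed. Let $(G_i,u_i)$ be i.i.d.\ with $0<\PP(G_i=1)<1$, $\E[u_i|G_i]=0$ and $0<\E v_{i,l}^2<\infty$. For almost every sequence $(G_i)$ both assumptions hold and $n^{-1/4}$ is a resolution. The window in part~(1) then contains no $|\beta_l|$ for large $n$. Hence the capped test has all three properties listed in Theorem~4.1 of DS, without sphericity. By part~(4), the limit is zero whenever $\nm{\beta}>\delta$, even if the maximum is not unique.
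\item[(b)] Part~(1) permits any number of coefficients at or beyond the threshold. Such ties are natural in DiD, since a shock in the base period moves all placebo effects by the same amount. The inequality can then be strict: for i.i.d.\ Gaussian errors and $\beta=\delta\one$, exchangeability of the periods gives $\Pi_n\le1/(T+1)$.
\item[(c)] The test does not use $\gamma_n$. The quantile may be simulated from any diverging number of draws, as this changes the bootstrap $p$-value by $\op(1)$, which does not affect the proofs.
\end{itemize}}
\end{rem}

\subsection{Half-sample $p$-values in arbitrary dimension}

Part~(1) of Theorem~\ref{thm:main} rests on the following result, in which the dimension is not restricted at all.

\begin{thm}\label{thm:half}
For each $n$, let $\xi_1,\dots,\xi_n$ be independent centered random vectors with coordinates indexed by a finite non-empty set $K$. Define $S$ and $S(I)$ as above, and suppose that $s_k^2=\Var(S_k)\in(0,\infty)$ and that \eqref{lind} holds with the maximum taken over $K$. Let $h\in\R^K$ and $0\le\varepsilon_n\to0$ be deterministic. For a uniformly distributed subset $A$ of $\{1,\dots,n\}$, independent of the $\xi_i$, put
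\[
q=\PP\Big(\max_{k\in K}\{h_k+S_k(A)+\varepsilon_ns_k\}\le\max_{k\in K}\{h_k+S_k\}\ \Big|\ \xi_1,\dots,\xi_n\Big).
\]
Then, for every $\alpha\in(0,1)$,
\[
\limsup_{n\to\infty}\PP\Big(q\le\alpha,\ \max_{k\in K}S_k\le0\Big)\le\alpha .
\]
\end{thm}

\subsection{Optimality}

\begin{thm}\label{thm:opt}
Fix $\delta>0$ and $\alpha\in(0,1/2)$, and let $n_0=n_1=n/2$.
\begin{itemize}
\item[(1)] {\rm(Number of periods.)} Let the $u_{i,t}$ be i.i.d.\ standard normal and let $\liminf(\log T)/n>0$. There is a constant $\eta\in(0,\delta]$ with the following property. Any sequence of tests that has asymptotic level $\alpha$ uniformly over the vectors $(\delta-\eta)\one+\eta e_l$, $l=1,\dots,T$, and over the fixed effects has power at most $2\alpha+o(1)$ at $(\delta-\eta)\one$.
\item[(2)] {\rm(Width of the window.)} Let $T\to\infty$, $\log T=o(n)$ and $C\ge2$. Let $\mathcal P_n(c)$ be the class of models with independent centered $u_i$ such that $0<\sqrt m\,s_l\le C$ for all $l$, \eqref{subexp} and $\mathrm H_0$ hold, and no $|\beta_l|$ lies in $(\delta-c\,\bar s\sqrt{\log T},\delta)$. Then
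\[
\lim_{n\to\infty}\ \sup_{\mathcal P_n(c)}\Pi_n=\begin{cases}\alpha&\text{if }c>2,\\ 1/2&\text{if }0\le c<2.\end{cases}
\]
\item[(3)] {\rm(Cost of removing the window.)} Let $T\to\infty$ and $\log T=o(n)$, let the $u_{i,t}$ with $t\le T$ be i.i.d.\ standard normal, and let $u_{i,T+1}=0$. At $\beta=(\delta-\bar s\sqrt{2\log T})\one$ we have $\Pi_n\to1$. Any sequence of tests with asymptotic level $\alpha$ uniformly over all of $\mathrm H_0$ and over the fixed effects has power at most $2\alpha+o(1)$ at this $\beta$.
\item[(4)] {\rm(Choice of multipliers.)} Suppose the test \eqref{capped} is run with i.i.d.\ multipliers $R_i$ from a fixed distribution with mean zero and variance one other than Rademacher's. Then there is a sequence of models with $|u_{i,t}|\le1$, $\beta=\delta\one$ and $\log T=O(\sqrt n\log n)$ that satisfies the conditions of Theorem~\ref{thm:main}(1) and has $\lim\Pi_n>\alpha$.
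\end{itemize}
\end{thm}

The case $c=0$ of part~(2) shows that the bootstrap test is not uniformly valid on the whole null hypothesis. By part~(3), no modification can achieve this without a substantial loss of power. The reason behind part~(4) is that individual $i$ enters $\bh^*-\beta$ with weight $1+R_i$. Rademacher weights are the only standardized multipliers for which this weight always lies in $[0,2]$.

\section{General estimators and the role of the cap}\label{sec:fixed}

In this section $T$, $\beta$ and $\delta$ are fixed and $\alpha\in(0,1/2)$. Let $\mathcal E=\{l:|\beta_l|=\nm{\beta}\}$. The first result adapts the argument of \citet{DMVB} to the capped test. It needs no particular model, estimator or resampling scheme.

\begin{prop}\label{prop:gen}
Let $\sqrt n(\bh-\beta)\dto Z\sim\mathrm N(0,\Sigma)$ with $\min_l\Sigma_{ll}>0$, and let $\bt$ be a statistic with $\nm{\bt}=\max\{\delta,\nm{\bh}\}$. Under $\mathrm H_0$, suppose that $\bt\pto\beta$ and that the conditional law of $\sqrt n(\bh^*-\bt)$ converges weakly in probability to $\mathrm N(0,\Sigma)$. Under $\mathrm H_1$, suppose that $\bh^*-\bt\pto0$.
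\begin{itemize}
\item[(1)] $\Pi_n\to0$ if $\nm{\beta}>\delta$, and $\Pi_n\to1$ if $\nm{\beta}<\delta$. If $\nm{\beta}=\delta$, then $\limsup\Pi_n\le\alpha$, and $\Pi_n\to\alpha$ when $|\mathcal E|=1$.
\item[(2)] If $\mathrm H_0$ holds and $\PP(\max_{l\in\mathcal E}\sgn(\beta_l)Z_l\le0)>\alpha$, then the tests \eqref{uncapped} and \eqref{capped} agree with probability tending to one.
\end{itemize}
\end{prop}

The proposition applies to the parametric bootstrap of DS under spherical errors, to the wild bootstrap in the setting of Remark~\ref{rem:main}(a), and to the draws from $\mathrm N(\bt,\hat\Sigma/n)$ proposed in Remark~4.2 of DS. The condition in part~(2) is the negative quantile condition of \citet[Section~4]{DMVB}. It holds if $|\mathcal E|=1$, so parts~(2) and~(3) of Theorem~4.1 of DS stand as stated. Their part~(1) does not, and neither do the conjectures for the uncapped test.

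\begin{prop}\label{prop:cap}
In the setting of Remark~\ref{rem:main}(a), let $\beta=b\one$ with any $b>\delta$, and let $\underline\Pi$ be the lower limit of the rejection probability of the test \eqref{uncapped}.
\begin{itemize}
\item[(1)] Let the $u_{i,t}$ be i.i.d.\ standard normal. For the parametric and the wild bootstrap, $\underline\Pi\to1$ as $T\to\infty$ with $\alpha$ fixed, and also as $\alpha\uparrow1/2$ with $T\ge2$ fixed.
\item[(2)] For $T=2$ and every $\alpha\in(0,1/2)$ there are Gaussian errors with non-singular $\Sigma$ such that $\underline\Pi>\alpha$, both for the wild bootstrap and for draws from $\mathrm N(\bt,\hat\Sigma/n)$ with consistent $\hat\Sigma$.
\end{itemize}
\end{prop}

\section{Conclusion}\label{sec:concl}

With a capped critical value and Rademacher weights, the wild cluster bootstrap test for equivalence of pre-trends tolerates arbitrary serial dependence and as many periods as any test can. Its guarantee excludes placebo effects that lie just below the threshold, and this exclusion is tied to its power. A researcher who needs protection on the whole null hypothesis can use the intersection-union test instead. Our proof of Theorem~\ref{thm:half} uses compactness and gives no rate of convergence, and Theorem~\ref{thm:opt}(2) leaves the boundary case $c=2$ undecided.

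\appendix
\section{Mathematical proofs}

Throughout, $\PP$ refers to the data and all auxiliary randomness. By Markov's inequality, $\PP(\Omega_n)\to1$ implies $\PP^*(\Omega_n)\pto1$. Besides the Lindeberg--Feller theorem we use two classical results.
\begin{itemize}
\item Slepian's inequality \citep{Slepian}. If $Z$ and $Z'$ are centered Gaussian vectors with unit variances and each correlation of $Z$ is at most the corresponding correlation of $Z'$, then $\PP(\max_aZ_a\le0)\le\PP(\max_aZ'_a\le0)$.
\item Strassen's theorem \citep[Section~11.6]{Dudley}. Two laws on $(\R^d,\nm{\cdot})$ at Prokhorov distance less than $\tau$ have a coupling $(X,X')$ with $\PP(\nm{X-X'}>\tau)\le\tau$.
\end{itemize}

\subsection{Proof of Theorem~\ref{thm:half}}

Suppose the claim is false, and pass to a subsequence along which
\begin{equation}\label{contra}
\lim\PP\big(q\le\alpha,\ \max_kS_k\le0\big)>\alpha .
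\end{equation}
We show that $\limsup\PP(q\le\alpha)\le\alpha$ along this subsequence, which is a contradiction. Fix $\eta\in(0,1)$ and an integer $r\ge1$.

\medskip\noindent\emph{Step 1: a net of bounded size.}
Define a pseudometric on $K$ by $d(k,k')^2=\Var(S_k/s_k-S_{k'}/s_{k'})$. Let $N_0,N_1,\dots$ be independent standard normal, put $c=1-\eta^2/2$, and choose $L$ so large that
\[
\PP\Big(\sqrt c\,N_0+\sqrt{1-c}\max_{1\le a\le L}N_a\le0\Big)<\alpha .
\]
Suppose that for infinitely many $n$ there are $L$ indices at mutual distance at least $\eta$. Along a further subsequence, the corresponding variables $S_k/s_k$ converge jointly in distribution to a centered Gaussian vector $Z$ with unit variances and correlations at most $c$. The portmanteau theorem and Slepian's inequality give $\limsup\PP(\max_kS_k\le0)\le\PP(\max_aZ_a\le0)<\alpha$, which contradicts \eqref{contra}. Hence, for large $n$, a maximal $\eta$-separated set $J\subset K$ has fewer than $L$ elements. By maximality there is a map $\pi:K\to J$ with $d(k,\pi(k))<\eta$ for all $k$.

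\medskip\noindent\emph{Step 2: antithetic copies.}
There is a sequence $\tau_n\to0$ such that, for every $I\subset\{1,\dots,n\}$, the law of $(S_k(I)/s_k)_{k\in J}$ is at Prokhorov distance less than $\tau_n$ from the centered Gaussian law with the same covariance. Indeed, any sequence of sets $I_n$ has a subsequence along which $|J|$ is constant and the covariances converge. By \eqref{lind}, both laws then have the same, possibly degenerate, Gaussian limit.

Fix $I$. By Strassen's theorem we can couple the full vector $X=S(I)$ with a centered Gaussian vector $N\in\R^J$ so that $\PP(\max_{k\in J}|X_k/s_k-N_k|>\tau_n)\le\tau_n$. Let $Q_y$ be the conditional law of $X$ given $N=y$. Given $(X,N)$, draw $\tilde X$ from $Q_{-N}$. Since $N$ and $-N$ have the same law, the pair $(X,\tilde X)$ is exchangeable, and $(\tilde X,-N)$ has the law of $(X,N)$. Therefore
\begin{equation}\label{anti}
\PP\Big(\max_{k\in J}|X_k+\tilde X_k|/s_k>2\tau_n\Big)\le2\tau_n .
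\end{equation}

\medskip\noindent\emph{Step 3: an exact randomization test.}
Let $V=\mathbb F_2^r$, with the bilinear form $g\cdot x$ computed modulo two. Give the individuals i.i.d.\ uniform labels $\ell_1,\dots,\ell_n\in V$, independent of the $\xi_i$, and form the block sums $X^x=S(\{i:\ell_i=x\})$. Given the labels, attach to each $X^x$ a copy $\tilde X^x$ as in Step~2, independently across $x\in V$. For $g\in V$ put $A_g=\{i:g\cdot\ell_i=0\}$ and
\[
S^g=\sum_{x:\,g\cdot x=0}X^x+\sum_{x:\,g\cdot x=1}\tilde X^x,\qquad M_g=\max_{k\in K}\{h_k+S^g_k\}.
\]
In particular $S^0=S$. For $g'\in V$, swapping $X^x$ and $\tilde X^x$ for all $x$ with $g'\cdot x=1$ preserves the joint law of the pairs and turns $S^g$ into $S^{g+g'}$. Hence the variables $U_{g'}=2^{-r}\#\{g:M_g\le M_{g'}\}$ all have the same law. At most $2^rt$ of them can be less than or equal to $t$, so
\begin{equation}\label{rank}
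\PP(U_0\le t)\le t\qquad\text{for all }t>0 .
\end{equation}

\medskip\noindent\emph{Step 4: comparison with half-samples.}
For $g\ne0$ define the events
\[
E_g=\Big\{\max_{k}\{h_k+S_k(A_g)+\varepsilon_ns_k\}\le M_0\Big\},\qquad F_g=\{M_g\le M_0\}\setminus E_g .
\]
We claim that
\begin{equation}\label{bad}
\limsup\PP(F_g)\le5\sqrt\eta .
\end{equation}
Let $\mathcal F$ be generated by the labels and the $X^x$ with $g\cdot x=0$. Let $\hat k$ be the first maximizer of $h_k+S_k(A_g)+\varepsilon_ns_k$, and let $k'=\pi(\hat k)$. Both are $\mathcal F$-measurable. Put
\[
W_k=\{S_k-S_k(A_g)\}/s_k,\qquad \tilde W_k=\{S^g_k-S_k(A_g)\}/s_k .
\]
Given $\mathcal F$, each of the vectors $W$ and $\tilde W$ has the law of $(S_k(I)/s_k)_{k\in K}$ for the fixed set $I=A_g^c$. The variance of a subsum is at most that of the full sum. Thus
\[
\Lambda=|W_{\hat k}-W_{k'}|+|\tilde W_{\hat k}-\tilde W_{k'}|
\]
satisfies $\E\Lambda\le2\eta$, and $\PP(\Lambda>\sqrt\eta)\le2\sqrt\eta$. Summing \eqref{anti} over the $2^{r-1}$ blocks with $g\cdot x=1$ gives $W_{k'}+\tilde W_{k'}=\op(1)$.

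On $F_g$ we have $h_{\hat k}+S_{\hat k}(A_g)+\varepsilon_ns_{\hat k}>M_0\ge M_g$. This forces both $W_{\hat k}<\varepsilon_n$ and $\tilde W_{\hat k}<\varepsilon_n$. So $W_{k'}$ and $\tilde W_{k'}$ are both less than $\varepsilon_n+\Lambda$, and
\[
|W_{k'}|\le\varepsilon_n+\Lambda+|W_{k'}+\tilde W_{k'}|\qquad\text{on }F_g.
\]
It follows that $\PP(F_g)\le2\sqrt\eta+\PP(|W_{k'}|\le2\sqrt\eta)+o(1)$.

By Step~2, the law of $W_{k'}$ given $\mathcal F$ is within $\tau_n$ of $\mathrm N(0,\sigma^2_{k'})$, where $\sigma_k^2=\sum_{i\notin A_g}\E\xi_{i,k}^2/s_k^2$. For each fixed $k$, the random variable $\sigma_k^2$ has mean $1/2$ and variance at most $\max_i\E\xi_{i,k}^2/s_k^2$. By \eqref{lind} this tends to zero uniformly in $k$. As $|J|<L$, we obtain $\sigma_{k'}^2\pto1/2$, and so $W_{k'}\dto\mathrm N(0,1/2)$. The density of this law is less than $3/4$, and \eqref{bad} follows.

\medskip\noindent\emph{Step 5: conclusion.}
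Two distinct non-zero elements of $V$ are linearly independent. Hence the sets $A_g$, $g\ne0$, are uniformly distributed and pairwise independent. They are also independent of the $\xi_i$. Given the $\xi_i$, the indicators of the $E_g$ are therefore pairwise independent with mean $q$. Since
\[
U_0\le2^{-r}+q+2^{-r}\sum_{g\ne0}(\ind_{E_g}-q)+2^{-r}\sum_{g\ne0}\ind_{F_g},
\]
we get $\limsup\E(U_0-q)^+\le2^{-r}+2^{-r/2}+5\sqrt\eta$. By \eqref{rank} and Markov's inequality, for every $t>0$,
\[
\limsup\PP(q\le\alpha)\le\alpha+t+\frac{2^{-r}+2^{-r/2}+5\sqrt\eta}{t}.
\]
The left-hand side does not depend on $r$, $\eta$ or $t$. Let $r\to\infty$ and $\eta\to0$, and then $t\to0$. \eop

\subsection{Proof of Lemma~\ref{lem:suff}}

If $X$ and $X'$ are independent random vectors with $\max_l\E(X'_l)^2\le\sigma^2$, then evaluating $X+X'$ at a maximizer of $|X_l|$ gives
\begin{equation}\label{select}
\PP\big(\nm{X}>\nm{X+X'}+t\sigma\big)\le t^{-2}\qquad\text{for all }t>0.
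\end{equation}

(1) The coordinate of $S/\bar s$ with the largest variance is asymptotically standard normal, so $\gamma_n/\bar s\to\infty$. Applying \eqref{select} conditionally on $A$ gives $\nm{S(A)}\le\nm{S}+\Op(\bar s)$. Thus \eqref{res} holds with $\theta=3/4$.

(2) We have $\sum_iw_i^2=1/m$ and $|w_i|\le1/m$. For $x_i=\xi_{i,l}/s_l$ and integers $k\ge3$, condition \eqref{subexp} yields
\[
\sum_i\E|x_i|^k\le2\,k!\,C^k\sum_i(\sqrt m\,|w_i|)^k\le2\,k!\,C^km^{1-k/2}.
\]
The case $k=3$ implies \eqref{lind}. Now let either $y_i=x_i$ for all $i$, or $y_i=(1+R_i)x_i$ for all $i$. In both cases $\sum_i\E y_i^2\le2$, and for $t=o(\sqrt m)$
\[
\log\E e^{t\sum_iy_i}\le t^2+2m\sum_{k\ge3}\big(2C|t|/\sqrt m\big)^k=t^2(1+o(1)).
\]
Chernoff's bound with $t=\pm x/2$ and a union bound show that, for $x=o(\sqrt m)$, each of $\max_l|S_l|/s_l$ and $\max_l2|S_l(A)|/s_l$ exceeds $x$ with probability at most $2Te^{-x^2(1-o(1))/4}$. The choice $x=(m\log(2T))^{1/4}$ gives Assumption~\ref{a2}. The choice $x=c'\sqrt{\log T}$ with $2<c'<c$ gives \eqref{res}. \eop

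\subsection{A representation of the bootstrap estimator}

From now on we use signed indices $k\in\{\pm1,\dots,\pm T\}$. We set $x_{-l}=-x_l$ for $x\in\R^T$, so that $\nm{x}=\max_kx_k$, and $s_{-l}=s_l$ for the standard deviations. Put
\[
D=\delta-\nm{\bh},\qquad \Delta=\bt-\bh,\qquad \hat p=\PP^*\big(\nm{\bh^*}\le\nm{\bh}\big).
\]
The test \eqref{uncapped} rejects if and only if $\hat p<\alpha$. The test \eqref{capped} rejects if and only if $\hat p<\alpha$ and $D>0$.

\begin{lem}\label{lem:rep}
If $D>0$, then $\Delta=\sgn(j)D(e_{|j|}+\one)/2$ for a signed index $j$ with $\bh_j=\nm{\bh}$. In particular, $\Delta_j=\nm{\Delta}=D$. For any i.i.d.\ multipliers with mean zero and variance one,
\begin{equation}\label{rep}
\bh^*=\beta+\sum_{i=1}^n(1+R_i)\xi_i+(1-b^*)\Delta-\rho,
\end{equation}
where $b^*=m\sum_iR_iw_i^2=\Op(m^{-1/2})$ and, under Assumptions~\ref{a1} and~\ref{a2},
\[
\omega_n:=\max_k\big(|\rho_k|+|b^*S_k|\big)/s_k=\op(1).
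\]
For Rademacher weights, the sum in \eqref{rep} equals $2S(A)$ and $|b^*|\le1$.
\end{lem}

\noindent\emph{Proof.}
Since $G_i-n_1/n=mw_i$, the $(l,t)$ entry of $\ddot W_i$ is $mw_i(\ind\{l=t\}-1/(T+1))$. Hence $\sum_i\ddot W_i\ddot W_i'=mH^{-1}$ with $H=\mathrm I_T+\one\one'$. Least squares applied to any array $(y_{i,t})$ therefore returns the vector with components $\sum_iw_i(y_{i,l}-y_{i,T+1})$.

The sum of squared residuals at $b$ exceeds its minimum by $m(b-\bh)'H^{-1}(b-\bh)$. On the hyperplane $\{b_k=\delta\}$ this excess has the minimum $m(\delta-\bh_k)^2/2$, attained only at $\bh+\sgn(k)(\delta-\bh_k)He_{|k|}/2$. The smallest of these minima belongs to an index $k=j$ that maximizes $\bh_k$. The corresponding point differs from $\bh$ by at most $D$ in each coordinate, so it has norm $\delta$. As $\{\nm{b}=\delta\}$ lies in the union of the hyperplanes, this proves the formula for $\Delta$.

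The differences between period $l$ and period $T+1$ of the residuals $\ddot Y_i-\ddot W_i'\bt$ form the vector $v_i-\bar v-mw_i(S+\Delta)$, where $\bar v=n^{-1}\sum_iv_i$. This gives \eqref{rep} with
\[
\rho=a^*\bar v+b^*S,\qquad a^*=\sum_iR_iw_i .
\]
Both $\E(a^*)^2$ and $\E(b^*)^2$ are at most $1/m$. By Assumption~\ref{a2}, $\max_l|S_l|/s_l=\op(\sqrt m)$. By \eqref{select}, applied to the standardized coordinates, the same holds for $S(I_1)$ with $I_1=\{i:G_i=1\}$. It then also holds for $\bar v=S(I_1)-(n_0/n)S$. Thus $\omega_n=\op(1)$. The last claim follows from $m\sum_iw_i^2=1$. \eop

\subsection{Proof of Theorem~\ref{thm:main}}

Put $d_k=\delta-\beta_k$ and $K_0=\{k:d_k<\gamma_n\}$. As $\gamma_n\le\delta$, the set $K_0$ consists of the indices $\sgn(\beta_l)\,l$ with $l\in\mathcal N$. The sets $A$ and $A^c$ have the same law. By \eqref{res} and Lemma~\ref{lem:rep}, there is thus a deterministic sequence $\varepsilon_n\to0$ such that the event
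\[
\Omega_n=\big\{2\nm{S(A)}\le\theta\gamma_n,\ \ 2\nm{S(A^c)}\le\theta\gamma_n,\ \ \omega_n\le\varepsilon_n,\ \ |b^*|\le\varepsilon_n\big\}
\]
has probability tending to one. On $\Omega_n$ we have $\nm{S}\le\theta\gamma_n$, so the central limit theorem gives $\gamma_n/\bar s\to\infty$. By \eqref{rep} and $\nm{\bh}=\delta-D$,
\begin{equation}\label{far}
\max_{k\notin K_0}\bh^*_k-\nm{\bh}\le-(1-\theta)\gamma_n+3D+\varepsilon_n\bar s\qquad\text{on }\Omega_n\cap\{D>0\}.
\end{equation}

\medskip\noindent\emph{Part (4).}
Let $k$ minimize $d_k/s_k$. Rejection implies $S_k/s_k<d_k/s_k$, and the distribution function of $S_k/s_k$ converges uniformly to $\Phi$.

\medskip\noindent\emph{Part (1).}
Here $K_0$ is non-empty and $\beta_k\ge\delta$ for all $k\in K_0$. On $\{D>0\}$ we therefore have
\begin{equation}\label{Dbound}
0<D\le\beta_k-\nm{\bh}\le-S_k\qquad\text{for all }k\in K_0 .
\end{equation}
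In particular $D^+=\Op(\bar s)$, and the right-hand side of \eqref{far} is negative with probability tending to one. For $k\in K_0$, \eqref{Dbound} gives $(1-b^*)\Delta_k\le D+|b^*S_k|$. Using \eqref{rep} and then \eqref{Dbound} once more, we obtain on $\Omega_n\cap\{D>0\}$
\[
\bh_k^*\le\beta_k+2S_k(A)+D+\varepsilon_ns_k\le2\{\beta_k+S_k(A)+\varepsilon_ns_k\}-\nm{\bh}.
\]
Moreover, $\max_{k\in K_0}\{\beta_k+S_k\}\le\nm{\bh}$. Hence, on $\{D>0\}$ and outside an event of vanishing probability,
\[
\max_{k\in K_0}\{\beta_k+S_k(A)+\varepsilon_ns_k\}\le\max_{k\in K_0}\{\beta_k+S_k\}\quad\Longrightarrow\quad\nm{\bh^*}\le\nm{\bh}.
\]
Let $q$ be as in Theorem~\ref{thm:half} with $K=K_0$ and $h_k=\beta_k$. We have shown that $\hat p\ge q-\op(1)$ on $\{D>0\}$. By \eqref{Dbound}, $\max_{k\in K_0}S_k\le0$ on the same event. For every $\alpha'\in(\alpha,1)$ it follows that
\[
\limsup\Pi_n\le\limsup\PP\Big(q\le\alpha',\ \max_{k\in K_0}S_k\le0\Big)\le\alpha' .
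\]
Now let $\alpha'\downarrow\alpha$.

\medskip\noindent\emph{Part (3).}
On $\{D>0\}$ the index $j$ of Lemma~\ref{lem:rep} satisfies $\Delta_j=D=d_j-S_j$. Inserting this into \eqref{rep} gives
\begin{equation}\label{power}
\nm{\bh^*}-\nm{\bh}\ge\bh_j^*-\bh_j\ge(1-b^*)d_j-2S_j(A^c)-\omega_ns_j .
\end{equation}
In the present case all $d_k$ are at least $\gamma_n$. On $\Omega_n$ we thus have $D\ge(1-\theta)\gamma_n>0$, and the right-hand side of \eqref{power} is at least $(1-\varepsilon_n-\theta)\gamma_n-\varepsilon_n\bar s$. This is positive for large $n$. Hence $\hat p\pto0$ and $\Pi_n\to1$.

\medskip\noindent\emph{Part (2).}
Write $K_0=\{k\}$. By passing to subsequences we may assume that $d_k/s_k\to t\in[-\infty,\infty]$. The case $t=-\infty$ follows from part~(4). If $t=\infty$, then $d_k-S_k$ and $(1-b^*)d_k-2S_k(A^c)-\omega_ns_k$ are positive with probability tending to one. All other indices are covered by the bounds in the proof of part~(3), so \eqref{power} again gives $\Pi_n\to1$.

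Let $t$ be finite. Then $\bh_k=\delta+\Op(s_k)$, while on $\Omega_n$ every other signed coordinate of $\bh$ is at most $\delta-(1-\theta)\gamma_n$. So $k$ is the unique maximizer with probability tending to one, and $D/s_k\dto\mathrm N(t,1)$. By \eqref{far} and \eqref{rep}, on $\{D>0\}$ and outside an event of vanishing probability, $\nm{\bh^*}\le\nm{\bh}$ holds if and only if
\[
\bh_k^*-\bh_k=\sum_iR_i\xi_{i,k}+D+\op(s_k)\le0 .
\]
Condition \eqref{lind} implies $\sum_i\xi_{i,k}^2/s_k^2\pto1$ and $\max_i|\xi_{i,k}|/s_k\pto0$. The conditional law of $\sum_iR_i\xi_{i,k}/s_k$ therefore converges weakly in probability to $\mathrm N(0,1)$. Thus $\hat p=\Phi(-D/s_k)+\op(1)$ on $\{D>0\}$. Since $-z_\alpha>0$, we conclude that $\Pi_n=\PP(D/s_k>-z_\alpha)+o(1)\to\Phi(z_\alpha+t)$. \eop

\subsection{Proof of Theorem~\ref{thm:opt}}

Here $m=n/4$ and $|w_i|=2/n$.

\medskip\noindent\emph{A bound for arbitrary tests.}
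We use the standard truncated second moment method \citep[see][]{IS}. Let the $u_{i,t}$ with $t\le T$ be i.i.d.\ standard normal and independent of the errors in the base period. Let $T\to\infty$, and let $\eta>0$ satisfy $x:=\eta\sqrt m\le\sqrt{2\log T}$. Let $P_0$ be a model with $\beta=(\delta-\eta)\one$, and obtain $P_l$ from it by adding $\eta$ to $\beta_l$ and subtracting $\eta/2$ from $\lambda_l$. Then $dP_l/dP_0=e^{xZ_l-x^2/2}$, where $Z_1,\dots,Z_T$ are i.i.d.\ standard normal under $P_0$. The variable
\[
\Gamma=\frac1T\sum_{l=1}^Te^{xZ_l-x^2/2}\,\ind\{Z_l\le x\}
\]
has mean $1/2$ under $P_0$, and
\[
\Var(\Gamma)\le\frac{e^{x^2}\Phi(-x)}T\le\frac{e^{x^2/2}\min\{1,1/x\}}T\le\max\big\{T^{-1/2},(\log T)^{-1/2}\big\}.
\]
For the last inequality, distinguish $x\le\sqrt{\log T}$ from $x>\sqrt{\log T}$. Every test $\varphi$ with values in $[0,1]$ thus satisfies
\begin{equation}\label{needle}
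\max_l\E_{P_l}\varphi\ge\E_{P_0}[\Gamma\varphi]\ge\tfrac12\E_{P_0}\varphi-o(1).
\end{equation}

\medskip\noindent\emph{Part (1).}
Choose $c_0>0$ with $\log T\ge c_0m$ for large $n$, and apply \eqref{needle} with $\eta=\min\{\delta,\sqrt{2c_0}\}$.

\medskip\noindent\emph{Parts (2) and (3).}
Let $c>2$. Along any sequence of models from $\mathcal P_n(c)$, Lemma~\ref{lem:suff}(2) applies, and the resolution $c\,\bar s\sqrt{\log T}$ tends to zero. Theorem~\ref{thm:main}(1) gives the upper bound $\alpha$. By Theorem~\ref{thm:main}(2), it is attained at $\beta=\delta e_1$. For $c<2$, the upper bound $1/2$ follows from Theorem~\ref{thm:main}(4).

Now take the errors of part~(3). They satisfy $\sqrt m\,s_l=1$ and \eqref{subexp}. Let $\sqrt2\le c'<2$, and let
\[
\beta_l=\delta-c'\bar s\sqrt{\log T}\quad(l\ge2),\qquad \beta_1\in\{\beta_2,\delta\}.
\]
As $\nm{S}\pto0$, all of $\bh_1,\dots,\bh_T$ are positive with probability tending to one. In that case $\Delta$ has non-negative components. Given $A$, the variables $2S_l(A)$ are i.i.d.\ $\mathrm N(0,4\bar s^2|A|/n)$, so their maximum over $l\ge2$ is $(2+\op(1))\bar s\sqrt{\log T}$. By \eqref{rep},
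\[
\nm{\bh^*}\ge\delta+(2-c'-\op(1))\,\bar s\sqrt{\log T}.
\]
Hence $\hat p\,\ind\{D>0\}\pto0$, and $\Pi_n=\PP(D>0)+o(1)$. Because $T\Phi(-c'\sqrt{\log T})\to0$, this equals $\PP(\bh_1<\delta)+o(1)$.

For $\beta_1=\delta$ and $c'\ge c$, the model belongs to $\mathcal P_n(c)$ for large $n$, and $\Pi_n\to1/2$. This completes part~(2). For $\beta_1=\beta_2$ and $c'=\sqrt2$ we get $\Pi_n\to1$. The remaining claim of part~(3) is \eqref{needle} with $\eta=\bar s\sqrt{2\log T}$.

\medskip\noindent\emph{Part (4).}
A variable with mean zero, variance one and $|R_1|\le1$ is Rademacher. So there are $\kappa>1$, $\nu>0$ and a sign $\varsigma\in\{-1,1\}$ with $\PP(\varsigma R_1\ge\kappa)=2\nu$. If $\varsigma=1$, choose $a\in(|z_\alpha|/\kappa,|z_\alpha|)$ and set $a_0=a$. If $\varsigma=-1$, choose $a>|z_\alpha|/(\kappa-1)$ and set $a_0=0$. In both cases, for $x\in(0,a)$ close enough to $a$,
\begin{equation}\label{constants}
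y:=(\varsigma+\kappa)x-a_0>|z_\alpha|>a_0 .
\end{equation}
Let $T=\lceil\exp(\frac a2\sqrt n\log n)\rceil$. Take Rademacher variables $\chi_i$ and Bernoulli$(1/n)$ variables $\zeta_{i,l}$, all independent, and define the errors by $u_{i,T+1}=0$ and
\[
\xi_{i,l}=w_iu_{i,l}=\frac{\chi_i+\varsigma(\zeta_{i,l}-1/n)}{n}.
\]
Then $|u_{i,t}|\le1$ and $1/2\le\sqrt m\,s_l\le1$. By Lemma~\ref{lem:suff}(2), the conditions of Theorem~\ref{thm:main}(1) hold for $\beta=\delta\one$.

Let $N_l=\sum_i\zeta_{i,l}$. From $\PP(N_l\ge k)\le1/k!$ and a union bound we get $\max_lN_l\le(a+\op(1))\sqrt n$. The set $I=\{i:\varsigma R_i\ge\kappa\}$ has at least $\nu n$ elements with probability tending to one. Put $k=\lceil x\sqrt n\rceil$. Given such multipliers, the probability that the column $(\zeta_{i,l})_{i\le n}$ has exactly $k$ ones, all of them in $I$, is
\[
\binom{|I|}{k}n^{-k}(1-1/n)^{n-k}\ge\frac14\Big(\frac\nu k\Big)^k=\exp\Big\{-\Big(\frac x2+o(1)\Big)\sqrt n\log n\Big\}.
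\]
The $T$ columns are independent and $x<a$, so such a column exists with probability tending to one. This holds for every $x\in(0,a)$, and hence $\max_lN_l/\sqrt n\pto a$. Also $\min_lN_l=0$ with probability tending to one.

Put $Z_n=n^{-1/2}\sum_i\chi_i$ and $Z_n^*=n^{-1/2}\sum_iR_i\chi_i$. Then $\sqrt nS_l=Z_n+\varsigma(N_l-1)/\sqrt n$. Thus all $\bh_l$ are positive with probability tending to one, and
\[
\sqrt n(\nm{\bh}-\delta)=Z_n+a_0+\op(1).
\]
With probability tending to one, $(1-b^*)\Delta$ has non-negative components. Evaluating \eqref{rep} at the column found above gives
\[
\sqrt n(\nm{\bh^*}-\delta)\ge Z_n+Z_n^*+(\varsigma+\kappa)x-\op(1).
\]
Given the data, $Z_n^*$ is asymptotically standard normal by the Lindeberg--Feller theorem. Hence $\hat p\le\Phi(-y)+\op(1)$, and $\Phi(-y)<\alpha$ by \eqref{constants}. It follows that $\Pi_n=\PP(D>0)+o(1)\to\Phi(-a_0)>\alpha$. \eop

\subsection{Proofs of Propositions~\ref{prop:gen} and~\ref{prop:cap}}

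\emph{Proposition~\ref{prop:gen}.}
Under $\mathrm H_1$ we have $\nm{\bh^*}\pto\delta$ and $\nm{\bh}\pto\nm{\beta}<\delta$, so $\Pi_n\to1$. If $\nm{\beta}>\delta$, then $\Pi_n\le\PP(D>0)\to0$.

Under $\mathrm H_0$, identify $\mathcal E$ with the set of signed indices $k$ with $\beta_k=\nm{\beta}$. Let $F$ be the distribution function of $\max_{k\in\mathcal E}Z_k$. It is continuous because no $Z_k$ has an atom. Since $\bh^*$ and $\bt$ are consistent, with probability tending to one
\[
\nm{\bh^*}=\max_{k\in\mathcal E}\bh^*_k\le\nm{\bt}+\max_{k\in\mathcal E}(\bh_k^*-\bt_k),
\]
with equality if $|\mathcal E|=1$. As $\nm{\bt}-\nm{\bh}=D^+$, we obtain
\[
\hat p\ge F(-\sqrt nD^+)-\op(1),
\]
and $\hat p=F(-\sqrt nD^+)+\op(1)$ if $|\mathcal E|=1$. If $\nm{\beta}=\delta$, then $-\sqrt nD\dto\max_{k\in\mathcal E}Z_k$, so $F(-\sqrt nD)$ is asymptotically uniform. This gives $\limsup\Pi_n\le\alpha$. If $|\mathcal E|=1$, then $F(0)=1/2$, so $F(-\sqrt nD)<\alpha$ implies $D>0$, and the limit is $\alpha$. Finally, the two tests differ only on $\{D\le0,\ \hat p<\alpha\}$, and $\hat p\ge F(0)-\op(1)$ on $\{D\le0\}$. This proves part~(2). \eop

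\medskip\noindent\emph{Proposition~\ref{prop:cap}.}
With probability tending to one, $\bt=\bh$ and all components of $\bh$ and $\bh^*$ are positive. Let $Z^*$ be an independent copy of $Z$, and put
\[
p(z)=\PP\Big(\max_l(z_l+Z_l^*)\le\max_lz_l\Big),\qquad z\in\R^T.
\]
This is the distribution function of $Z^*$ evaluated at $(\max_lz_l)\one-z$. It is jointly continuous in $z$ and $\Sigma$ as long as the diagonal of $\Sigma$ is positive. The conditional distribution function of $\sqrt n(\bh^*-\bh)$ converges uniformly in probability to that of $Z^*$. Hence $\hat p=p(\sqrt nS)+\op(1)\dto p(Z)$, and $\underline\Pi\ge\PP(p(Z)<\alpha)$.

(1) Up to a common scale factor, $Z_l=N_l-N_0$ and $Z^*_l=N_l^*-N_0^*$ with independent standard normal variables. Therefore
\[
\E p(Z)=\PP\Big(\max_{1\le l\le T}(N_l+N_l^*)-N_0^*\le\max_{1\le l\le T}N_l\Big).
\]
After division by $\sqrt{\log T}$, the two sides of this inequality converge in probability to $2$ and $\sqrt2$. So $\E p(Z)\to0$, and $\underline\Pi\ge1-\E p(Z)/\alpha\to1$ as $T\to\infty$. For fixed $T\ge2$, non-singularity of $\Sigma$ gives $p(z)<1/2$ for every $z$. Hence $\PP(p(Z)<\alpha)\to1$ as $\alpha\uparrow1/2$.

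(2) First let $Z_2=-Z_1$, and scale $Z_1$ to be standard normal. Then $p(Z)=\Phi(2|Z_1|)-1/2$. Define $x>0$ by $\Phi(x)-1/2=\alpha$. By strict concavity of $\Phi$ on $[0,\infty)$,
\[
\PP(p(Z)<\alpha)=2\{\Phi(x/2)-1/2\}>\Phi(x)-1/2=\alpha .
\]
By the joint continuity of $p$ and the portmanteau theorem, the strict inequality persists for equal variances and a correlation sufficiently close to $-1$. Such a $\Sigma$ is obtained by taking $u_{i,3}=0$ and $(u_{i,1},u_{i,2})$ Gaussian with unit variances and that correlation, independent of $G_i$. \eop

\end{document}
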